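\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{inthm}{Theorem}
\newtheorem{incor}[inthm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\sing}{\mathrm{sing}}

\begin{document}

\title[Singular sets of the Chern--Ricci flow]{Singular Sets of the Chern--Ricci Flow and Pseudo-Effectivity of the Canonical Bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

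\begin{abstract}
We determine the compact complex manifolds on which every finite-time
singularity of the Chern--Ricci flow forms along an analytic subset.
They are those whose canonical bundle is pseudo-effective on every
subvariety of dimension at least two. This answers a question of
Tosatti and Weinkove, in general negatively. A local regularity theorem
confines the singularities of suitable flows to a neighborhood of a
given compact set, and a grid of holomorphic curves shows that the
resulting singular set is not analytic. On the product of $\PP^1$ and an
elliptic curve we prescribe the singular set exactly; it can have any
Hausdorff dimension between two and four.
\end{abstract}
\maketitle
\parskip=5pt
\baselineskip=15pt
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

The Chern--Ricci flow extends the K\"ahler--Ricci flow to all compact
complex manifolds. It evolves a Hermitian form by the equation
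\begin{equation}\label{flow}
\frac{\partial\omega}{\partial t}=-\Ric(\omega),\qquad
\omega(0)=\omega_0,\qquad \Ric(\omega)=-\ddb\log\omega^n,
\end{equation}
and has a unique solution on a maximal interval $[0,T)$
\cite{Gill,TW15}. Suppose that $T<\infty$. A point is \emph{regular} if,
on some neighborhood of it, $\omega(t)$ converges in $C^\infty$ to a
Hermitian form as $t\to T$. The other points form the \emph{singular
set} $\Sigma$. One obtains the same set by requiring the Chern
curvature, or the Chern scalar curvature, to stay bounded near regular
points; see Corollary~\ref{criterion}.

When $\omega_0$ is K\"ahler, Collins--Tosatti \cite{CT} proved that
$\Sigma$ is an analytic subset, settling a question of
Feldman--Ilmanen--Knopf \cite{FIK}. Tosatti and Weinkove
\cite[Question~6.1]{TW22} asked whether the singularities of the
Chern--Ricci flow also develop precisely along analytic subvarieties.
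We answer this question on every compact complex manifold.

We say that $K_X$ is \emph{pseudo-effective on} an irreducible analytic
subset $Y\subset X$ if its pullback to a desingularization of $Y$ has a
singular metric with positive curvature current. This does not depend
on the desingularization.

\begin{inthm}\label{main}
Let $X$ be a compact connected complex manifold of dimension $n\ge2$.
The following are equivalent.
\begin{enumerate}
\item[(i)] For every Hermitian form $\omega_0$ with $T<\infty$, the
singular set of the Chern--Ricci flow is analytic.
\item[(ii)] The bundle $K_X$ is pseudo-effective on every irreducible
analytic subset $Y\subset X$ with $\dim Y\ge2$, including $Y=X$.
\end{enumerate}
When these conditions hold, the singular set is the union of the
finitely many irreducible curves whose area tends to zero as $t\to T$.
\end{inthm}

On a projective manifold of dimension at least three, condition (ii)
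holds only if there are no finite-time singularities at all.

\begin{incor}\label{projective}
There is a Chern--Ricci flow with a nonanalytic finite-time singular
set on each of the following manifolds:
\begin{enumerate}
\item[(a)] every compact complex manifold of dimension at least two
whose canonical bundle is not pseudo-effective;
\item[(b)] every projective manifold of dimension at least three whose
canonical bundle is not nef.
\end{enumerate}
On a compact complex surface with pseudo-effective canonical bundle,
every finite-time singular set is a finite union of curves.
\end{incor}

A flow with nonanalytic singular set has regular points, so its total
volume stays bounded away from zero. In particular, noncollapsing
finite-time singularities occur on $\PP^2$ and on Hopf surfaces. For a
Gauduchon initial metric on a surface, such singularities require a
$(-1)$-curve \cite{TW15}.

On a ruled surface the singular set can be prescribed.

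\begin{inthm}\label{prescribed}
Let $E$ be an elliptic curve and let $S\subset E$ be a nonempty closed
subset such that $E\setminus S$ has finitely many connected components.
There is a Hermitian form on $\PP^1\times E$ whose Chern--Ricci flow
has $T<\infty$ and $\Sigma=\PP^1\times S$.
\end{inthm}

For example, $S$ may be a closed disk, a circle, or a Cantor set of
any Hausdorff dimension in $[0,2]$.

The earlier work on the question consists of affirmative results under
additional hypotheses. Tosatti--Weinkove \cite{TW15} studied Gauduchon
metrics on surfaces. Gill--Smith \cite{GS} proved that the scalar
curvature blows up at a finite singular time, and identified the
singular set under closedness assumptions on $\omega_0$. Dang
\cite{Dang1,Dang2} obtained smooth convergence on a Zariski open set
under noncollapsing assumptions on the limiting form, and extended the
theory of null loci to Hermitian forms. We impose no condition on
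$\omega_0$. Our examples are not claimed to be pluriclosed, and we do
not address the question under that restriction.

The implication (ii)$\Rightarrow$(i) follows the method of
Collins--Tosatti. It uses a barrier with logarithmic poles, which
proves regularity on a Zariski open set. Such a barrier cannot prove
the converse: there we must show that some points in the Zariski
closure of $\Sigma$ are regular.

For this purpose we start the flow from
$$
\omega_0=\theta+\tau\rho,
$$
where $\theta\ge0$ is a smooth $(1,1)$-form, not required to be closed,
and $\rho$ represents $2\pi c_1(X)$ and is positive on the kernel of
$\theta$. We show that, for small $\tau$, the flow remains regular up
to time $\tau$ on any given compact subset of $\{\theta>0\}$
(Proposition~\ref{local regularity}). The statement is in the spirit of
the small perturbation theorems of Savin and Wang \cite{Savin,Wang}.
We prove it directly, by iterating a barrier argument on time
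intervals that shrink toward $\tau$.

It remains to choose the zero set of $\theta$. The form $\rho$ must be
positive on it, and it must force the flow to become singular. If
$K_X$ is not pseudo-effective on $Y$, we construct compact nowhere dense
subsets $Z_s\subset Y$, depending on a parameter $s\in\C$, with two
properties: $-K_X$ has positive curvature near $Z_s$, and no
neighborhood of $Z_s$ carries a strictly plurisubharmonic function
(Proposition~\ref{grid}). They are assembled from pieces of holomorphic
curves, so that $X$ need not contain any compact curve. The second
property is of the kind studied in the theory of local maximum sets
\cite{Slod}. By varying $s$ we show that $\Sigma\cap Y$ is not analytic.

Section~\ref{preliminaries} fixes notation, and
Section~\ref{volume section} characterizes the singular set by the
volume form. The local regularity theorem is proved in
Section~\ref{local section} and applied in
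Section~\ref{ruled section} to prove Theorem~\ref{prescribed}.
Section~\ref{grid section} constructs the sets $Z_s$, and
Section~\ref{poles section} constructs the barrier needed under
condition (ii). Theorem~\ref{main} and Corollary~\ref{projective} are
proved in Section~\ref{proof section}.

\section{Preliminaries}\label{preliminaries}

Throughout, $X$ is a compact connected complex manifold of dimension
$n\ge2$, and $\gamma$ is a fixed Hermitian form on $X$.

\subsection{The Chern--Ricci flow}
Choose a smooth volume form $\Omega$ and put $\rho=-\ddb\log\Omega$.
Equation~\eqref{flow} is equivalent to
\begin{equation}\label{potential flow}
\begin{gathered}
\omega(t)=\hat\omega_t+\ddb\phi>0,\qquad
\hat\omega_t=\omega_0-t\rho,\\
\dot\phi=\log\frac{\omega(t)^n}{\Omega},\qquad \phi(0)=0.
\end{gathered}
\end{equation}
By \cite[Theorem~1.2]{TW15}, $T$ is the supremum of the $t\ge0$ for
which $\hat\omega_t+\ddb\psi>0$ for some smooth function $\psi$.

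Put $\Box=\partial_t-\tr_\omega\ddb$, and let $R$ be the Chern scalar
curvature. Differentiation gives
\begin{equation}\label{evolution}
\begin{gathered}
\Box\phi=\dot\phi-n+\tr_\omega\hat\omega_t,\qquad
\Box\dot\phi=-\tr_\omega\rho,\\
\ddot\phi=-R,\qquad \Box R=|\Ric(\omega)|_\omega^2\ge R^2/n.
\end{gathered}
\end{equation}
In particular,
$$
w=\phi+nt-t\dot\phi\qquad\text{satisfies}\qquad
\Box w=\tr_\omega\omega_0.
$$
On a bounded time interval, the maximum principle yields
\begin{equation}\label{basic bounds}
\phi\le Ct,\qquad \ddot\phi\le n/t,\qquad w\ge0.
\end{equation}

We also use the comparison principle on a product $D\times[t_1,t_2]$,
where $D$ is a closed ball or $D=X$. Let $\psi$ be smooth, with
$\hat\omega_t+\ddb\psi>0$ and
$$
\dot\psi<\log\frac{(\hat\omega_t+\ddb\psi)^n}{\Omega}.
$$
If $\psi\le\phi$ on the parabolic boundary, then $\psi\le\phi$
everywhere. The corresponding statement for supersolutions also holds.

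\begin{lemma}\label{interior}
Let $B(x,r)$, $r\le1$, be a ball in a fixed relatively compact
coordinate chart. If $N^{-1}\gamma\le\omega\le N\gamma$ on
$B(x,r)\times[t_0-r^2,t_0]$, then
$$
|\Ric(\omega)|_\gamma(x,t_0)\le Cr^{-2}.
$$
Here $C$ depends only on $N$, $\gamma$, $\Omega$, the chart, and upper
bounds for $t_0$ and $\|\omega_0\|_{C^4}$. If $T<\infty$ and the
two-sided bound holds on $U\times[0,T)$, then all derivatives of
$\omega(t)$ are bounded on compact subsets of $U$.
\end{lemma}
\begin{proof}
Rescale parabolically to $r=1$. The coefficients of
\eqref{potential flow} remain bounded together with their derivatives,
and $\dot\phi$ and $\ddb\phi$ are bounded. After subtracting a
time-independent pluriharmonic function, $\phi$ is also bounded on a
smaller cylinder. The parabolic Evans--Krylov estimate \cite{Gill,Chu}
gives an interior H\"older bound for $\omega$. Schauder estimates for
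$\Box\dot\phi=-\tr_\omega\rho$ then bound $\ddb\dot\phi$, and
$\Ric(\omega)=\rho-\ddb\dot\phi$. The last assertion follows by
differentiating the equation and repeating the Schauder estimates.
\end{proof}

\subsection{Analytic subsets and quasi-plurisubharmonic functions}
For an analytic subset $A\subset X$, put
$$
h_A=\sum_a\chi_a^2\sum_j|f_{a,j}|^2,
$$
where $\sum_a\chi_a^2=1$ is a finite partition of unity and the
$f_{a,j}$ generate the ideal of $A$ near the support of $\chi_a$. The
function $\log h_A$ is quasi-plurisubharmonic \cite[Section~2]{DP}.
Along $A$, the form $\ddb h_A$ is semipositive, and at smooth points of
$A$ its kernel is $TA$. We combine this with an elementary fact: if
$H,P$ are Hermitian forms on a vector space, $P\ge0$ and $H>0$ on
$\ker P$, then $H+\Lambda P>0$ for all large $\Lambda$.

A quasi-plurisubharmonic function has \emph{analytic singularities} if
it is locally $c\log\sum|f_j|^2+O(1)$, with $c>0$ and the $f_j$
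generating a global coherent ideal, and is smooth outside the zero set
of this ideal. That set is its \emph{pole set}. We use Demailly's
regularization theorem \cite{Dem92} in the following form. If $\eta$ is
a smooth real $(1,1)$-form and $\eta+\ddb\psi\ge\delta\gamma$, with
$\delta>0$, then there is $\psi'$ with analytic singularities such that
$\eta+\ddb\psi'\ge\delta\gamma/2$. Moreover, $\psi'$ is smooth wherever
$\psi$ is locally bounded. The form $\eta$ need not be closed.

By Lamari's lemma \cite[Lemme~3.3]{Lamari}, a line bundle on a compact
complex manifold is pseudo-effective if and only if its degree is
nonnegative for every Gauduchon metric.

For an effective real divisor $D$, choose smooth metrics on the bundles
of its components and write
$$
\ddb\log|s_D|^2=2\pi[D]-\Theta_D,\qquad \log|s_D|^2\le0.
$$
If $\pi$ is a composition of blowups with smooth centers, there is an
effective exceptional real divisor $G$, with suitable metrics, such
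that $\pi^*\gamma-\Theta_G>0$ \cite[Section~3]{DP}. For embedded
resolution and principalization on compact complex manifolds we refer
to \cite{Wlo}.

\section{The singular set and the volume form}\label{volume section}

The following estimate goes back to Zhang \cite{Zhang} for the
K\"ahler--Ricci flow and to Gill--Smith \cite{GS} in the Hermitian case.
The torsion is handled by a device of Phong--Sturm \cite{PS}. We include
the proof because we need the dependence on the lower bound of
$\omega_0$.

\begin{proposition}\label{trace}
If $\omega_0\ge\kappa\gamma$ with $\kappa>0$, then
$$
\tr_\gamma\omega\le C\exp(Cw/\kappa)\quad\text{on }X\times[0,T),
$$
where $C$ depends only on $\gamma$ and an upper bound for
$\|\omega_0\|_{C^2}$.
\end{proposition}
\begin{proof}
Put $\sigma=\tr_\gamma\omega$. By \cite[Proposition~3.1]{TW15}, at
points where $\sigma\ge1$,
\begin{equation}\label{TW inequality}
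\Box\log\sigma\le C_1\tr_\omega\gamma
+\frac{C_1}{\sigma}\,|\partial\log\sigma|_\omega\,
(\tr_\omega\gamma)^{1/2}.
\end{equation}
The initial metric enters that computation only through
$d\omega=d\omega_0$ and its first derivatives. Thus $C_1$ has the stated
dependence.

Set $v=w/\kappa$, so that $v\ge0$ and $\Box v\ge\tr_\omega\gamma$. With
$\Lambda=C_1+2$, consider
$$
Q=\log\sigma-\Lambda v+e^{-v}.
$$
Suppose that its maximum on $X\times[0,t_1]$ is attained at a positive
time and that $\sigma\ge1$ there. At this point
$\partial\log\sigma=(\Lambda+e^{-v})\partial v$. Hence
$$
\begin{aligned}
0\le\Box Q
&\le-2\tr_\omega\gamma-e^{-v}|\partial v|_\omega^2
+\frac{C_1(\Lambda+1)}{\sigma}|\partial v|_\omega
(\tr_\omega\gamma)^{1/2}\\
&\le\left(-2+\frac{C_1^2(\Lambda+1)^2e^v}{4\sigma^2}\right)
\tr_\omega\gamma.
\end{aligned}
$$
It follows that $\sigma\le Ce^{v/2}$ and $Q\le C$ at the maximum. The
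same bound for $Q$ holds if the maximum occurs at $t=0$ or at a point
where $\sigma<1$.
\end{proof}

\begin{corollary}\label{criterion}
Suppose that $T<\infty$. For $x\in X$, the following are equivalent:
\begin{enumerate}
\item[(a)] $x$ is regular;
\item[(b)] the Chern curvature is bounded on $U\times[0,T)$ for some
neighborhood $U$ of $x$;
\item[(c)] $R$ is bounded above on such a set;
\item[(d)] $\dot\phi$ is bounded below on such a set.
\end{enumerate}
Every irreducible compact curve $V$ with $\int_V\hat\omega_T=0$ is
contained in $\Sigma$.
\end{corollary}
\begin{proof}
The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) are clear, and
(c)$\Rightarrow$(d) follows from $\ddot\phi=-R$. Under (d), the function
$w$ is bounded on $U\times[0,T)$. Proposition~\ref{trace} bounds
$\omega$ from above there, and the lower bound for its determinant then
bounds it from below. By Lemma~\ref{interior}, $\omega$ and
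$\partial_t\omega$ are bounded in every $C^k$ near $x$, which gives (a).

Finally, $\int_V\omega(t)=\int_V\hat\omega_t$. If $V$ contained a
regular point, this area would be bounded away from zero.
\end{proof}

\section{Local regularity for nearly degenerate initial metrics}
\label{local section}

Fix a smooth $(1,1)$-form $\theta$ and a number $\tau_0\in(0,1)$ such
that
\begin{equation}\label{degenerate data}
\theta\ge0,\qquad \theta+\tau_0\rho>0.
\end{equation}
For $0<\tau\le\tau_0$, consider the flow with
$\omega_0=\theta+\tau\rho$. Then
\begin{equation}\label{reference bounds}
c(\tau-t)\gamma\le\hat\omega_t=\theta+(\tau-t)\rho\le C\gamma,
\qquad 0\le t<\tau,
\end{equation}
with $c,C>0$ independent of $\tau$. In particular, $T\ge\tau$.

\begin{proposition}\label{local regularity}
Let $L\subset X$ be a compact set on which $\theta$ is positive
definite. For all sufficiently small $\tau$, the function $\dot\phi$ is
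bounded below on $U\times[0,\tau)$ for some neighborhood $U$ of $L$.
In particular, if $T=\tau$, then $\Sigma\cap L=\emptyset$.
\end{proposition}
\begin{proof}
Write $B_r$ for concentric closed coordinate balls. By compactness, it
suffices to assume that $\theta>0$ on $B_3$ and to prove the bound on
$B_1$. Put $f=\log(\theta^n/\Omega)$ on $B_3$. All constants below are
independent of $\tau$.

\emph{Step 1: the potential.} We claim that, for each $\eps>0$ and all
sufficiently small $\tau$,
\begin{equation}\label{first order}
|\phi-tf|\le\eps\tau\quad\text{on }B_2\times[0,\tau).
\end{equation}
Comparison with functions of $t$ alone, using
\eqref{reference bounds}, gives
$$
\int_0^t\bigl(n\log(\tau-s)-C\bigr)\,ds\le\phi\le Ct.
$$
Thus $\delta=\sup_{B_3\times[0,\tau)}|\phi-tf|$ tends to zero with
$\tau$. Choose a smooth function $\chi\ge0$ on $B_3$, equal to $0$ on
$B_2$ and to $1$ on $\partial B_3$, and put
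$$
\psi_\pm=tf\pm(\delta\chi+\eps t).
$$
As $\tau\to0$, the forms $\hat\omega_t+\ddb\psi_\pm$ converge uniformly
to $\theta$. For small $\tau$, therefore, $\psi_+$ is a strict
supersolution and $\psi_-$ is a strict subsolution. Comparison proves
\eqref{first order}. We take $\eps\le1$ from now on.

\emph{Step 2: an induction on time intervals.} The function
$$
u(t)=\phi(t)+n\int_0^t\log(\tau/s)\,ds
$$
is bounded and, by \eqref{basic bounds}, concave in $t$. Denote its
limit as $t\to\tau$ by $u(\tau)$. For $j\ge4$, put
$$
s_j=2^{-j}\tau,\qquad t_j=\tau-s_j,\qquad r_j=2^{-j/4}\sqrt\tau,
\qquad m_j=\frac{u(\tau)-u(t_j)}{s_j}.
$$
Then $t_j-r_j^2\ge\tau/2$, and $\dot u(t)\ge m_j$ for $0<t\le t_j$.
Set $M=\sup_{B_3}|f|+2$.

Suppose that $m_j\ge-M$ on $B_a$, where $1+2r_j\le a\le2$. We claim
that there are constants $C_0$ and $j_0\ge4$, independent of $j$ and
$a$, such that for $j\ge j_0$,
\begin{equation}\label{induction step}
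m_{j+1}\ge m_j-C_0\,2^{-j/2}\quad\text{on }B_{a-2r_j}.
\end{equation}

On $B_a\times[\tau/2,t_j]$ we have $\dot\phi\ge-M-n$. Together with
\eqref{first order}, this gives $w\le C\tau$. Since
$\omega_0\ge c\tau\gamma$, Proposition~\ref{trace} and the determinant
bound give $N^{-1}\gamma\le\omega\le N\gamma$ on this set, for a fixed
$N$. Hence Lemma~\ref{interior} yields
\begin{equation}\label{Ricci at tj}
|\Ric(\omega(t_j))|_\gamma\le Cr_j^{-2}\quad\text{on }B_{a-r_j}.
\end{equation}
Concavity gives $u(t)-u(t_j)\ge-M(t-t_j)$ on $B_a$ for
$t_j\le t<\tau$. As $\dot\phi(t_j)\le C$ there, we obtain
\begin{equation}\label{boundary error}
\phi(t)\ge\phi(t_j)+(t-t_j)\dot\phi(t_j)-C_1s_j
\quad\text{on }B_a\times[t_j,\tau).
\end{equation}

Choose $\chi_j\ge0$, equal to $0$ on $B_{a-2r_j}$ and to $1$ on
$\partial B_{a-r_j}$, with $|\ddb\chi_j|_\gamma\le Cr_j^{-2}$. For a
constant $e_j>0$ to be fixed, define
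$$
\psi=\phi(t_j)+(t-t_j)\bigl(\dot\phi(t_j)-e_j\bigr)-C_1s_j\chi_j.
$$
By \eqref{boundary error}, $\psi\le\phi$ on the parabolic boundary of
$B_{a-r_j}\times[t_j,\tau)$. Since $s_j/r_j^2=2^{-j/2}$,
estimate~\eqref{Ricci at tj} gives
$$
\begin{aligned}
\hat\omega_t+\ddb\psi
&=\omega(t_j)-(t-t_j)\Ric(\omega(t_j))-C_1s_j\ddb\chi_j\\
&\ge(1-C_2\,2^{-j/2})\,\omega(t_j).
\end{aligned}
$$
Choose $j_0$ with $C_2\,2^{-j_0/2}\le1/2$, and take
$e_j=2nC_2\,2^{-j/2}$. Then $\psi$ is a strict subsolution, so
$\psi\le\phi$. Letting $t\to\tau$ and using
$\log(\tau/t_j)\le2^{1-j}$, we find
$$
u(\tau)-u(t_j)\ge s_j\bigl(\dot u(t_j)-e_j-2^{1-j}n\bigr)
\quad\text{on }B_{a-2r_j}.
$$
On the other hand, concavity gives
$u(t_{j+1})-u(t_j)\le s_{j+1}\dot u(t_j)$. Subtracting and dividing by
$s_{j+1}=s_j/2$, we get
$$
m_{j+1}\ge\dot u(t_j)-2e_j-2^{2-j}n.
$$
Since $\dot u(t_j)\ge m_j$, this proves \eqref{induction step}.

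\emph{Step 3: the choice of parameters.} Fix $J\ge j_0$ such that
$C_0\sum_{j\ge J}2^{-j/2}\le1$, and put $\eps=2^{-J-1}$. Take $\tau$ so
small that \eqref{first order} holds and $2\sum_{j\ge J}r_j<1$. Then
$$
m_J\ge f-2\eps\tau/s_J\ge-M+1\quad\text{on }B_2.
$$
Induction using \eqref{induction step} gives $m_j\ge-M$ on $B_1$ for
all $j\ge J$. Therefore $\dot\phi\ge-M-n$ on $B_1\times[\tau/2,\tau)$.
On $[0,\tau/2]$ the solution is smooth.
\end{proof}

\section{Proof of Theorem~\ref{prescribed}: prescribed singular sets on
a ruled surface}\label{ruled section}

\begin{proof}
Let $\omega_P$ be a round form on $\PP^1$ with
$\Ric(\omega_P)=\omega_P$, and let $\omega_E$ be a flat form on $E$.
Choose a smooth function $\chi\ge0$ on $E$ whose zero set is $S$. The
data
$$
\theta=\chi\omega_P+\omega_E,\qquad
\Omega=2\omega_P\wedge\omega_E,\qquad \rho=\omega_P
$$
satisfy \eqref{degenerate data}. For the flow starting at
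$\theta+\tau\rho$, the fibers over $S$ have area
$(\tau-t)\int\omega_P$. Thus $T=\tau$ and
$\PP^1\times S\subset\Sigma$.

By uniqueness, $\phi$ is invariant under $\mathrm{SU}(2)$, so it is a
function on $E$. Write $\Delta_E\phi=\ddb\phi/\omega_E$, and put
$u=1+\Delta_E\phi$ and $v=-\dot\phi$. Then
\begin{equation}\label{base equation}
e^{-v}=(\chi+\tau-t)u,\qquad
\dot v=\frac{\Delta_Ev}{u}+\frac1{\chi+\tau-t}.
\end{equation}
The maximum principle gives
\begin{equation}\label{log bound}
-C\le v\le\ell(t),\qquad \ell(t)=-\log(\tau-t)>0.
\end{equation}

Choose a closed disk in each of the finitely many components of
$E\setminus S$. By Proposition~\ref{local regularity}, we may fix
$\tau$ so that $v$ is bounded on these disks. Constants may now depend
on $\tau$. Let $x\in E\setminus S$, and let $D_0$ be the chosen disk in
the component containing $x$. We show that $v$ is bounded near $x$.
Shrinking $D_0$, we may assume that $x\notin D_0$.

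Choose a connected smooth domain $D\Subset E\setminus S$ containing
$x$ and $D_0$. By \eqref{base equation} and \eqref{log bound}, $u$ is
bounded above on $D$. Since $\dot v\ge-2/t$, it follows that
$$
\Delta_Ev\ge-C\quad\text{on }D\times[\tau/2,\tau).
$$
Let $h$ be harmonic on $D\setminus D_0$, equal to $0$ on
$\partial D_0$ and to $1$ on $\partial D$. The elliptic maximum
principle at each time gives $v\le h\ell(t)+C$. On a small closed disk
$D_1$ centered at $x$, we have $h\le1-\eps$ for some $\eps>0$. Hence
$$
1/u\le C(\tau-t)^{\eps-1}\quad\text{on }D_1\times[\tau/2,\tau).
$$

Choose a smooth function $\zeta\ge0$ on $D_1$, equal to $0$ near $x$
and to $1$ on $\partial D_1$. For large $\Lambda$, the function
$$
b=\zeta\ell(t)+\Lambda\left(1+t+
\int_{\tau/2}^t(\tau-s)^{\eps-1}\ell(s)\,ds\right)
$$
satisfies $\dot b>\Delta_Eb/u+1/\chi$ and dominates $v$ on the parabolic
boundary of $D_1\times[\tau/2,\tau)$. Thus $v\le b$. The integral
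converges as $t\to\tau$, so $v$ is bounded near $x$.
Corollary~\ref{criterion} shows that the fiber over $x$ consists of
regular points.
\end{proof}

\section{Compact sets on which the anticanonical bundle is positive}
\label{grid section}

Let $Y\subset X$ be an irreducible analytic subset of dimension $d\ge2$
on which $K_X$ is not pseudo-effective. The goal of this section is the
following statement.

\begin{proposition}\label{grid}
There are compact subsets $Z_s\subset Y$, for $s\in\C$, and a volume
form $\Omega$ on $X$ with the following properties.
\begin{enumerate}
\item[(a)] The form $\rho=-\ddb\log\Omega$ is positive at every point
of $Z_0$.
\item[(b)] No smooth function is strictly plurisubharmonic on a
neighborhood of $Z_s$.
\item[(c)] The set $Z_0$ is nowhere dense in $Y$, and every
neighborhood of $Z_0$ contains $Z_s$ for all small $s$.
\item[(d)] For each irreducible compact curve $V\subset Y$, the set of
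$s$ with $V\subset Z_s$ has Lebesgue measure zero.
\end{enumerate}
\end{proposition}

We first make $\rho$ partially positive along $Y$. For smooth $Y$, the
essential point is the converse to the Andreotti--Grauert theorem in
top degree; see Yang \cite{Yang}. The treatment of the singular locus
is modeled on \cite{Dem90}.

\begin{lemma}\label{partial positivity}
There is a volume form on $X$ for which $\rho$ has at least $n-d+1$
positive eigenvalues at every point of $Y$.
\end{lemma}
\begin{proof}
If $A\subset X$ is analytic of dimension at most $k$, there is a smooth
function $g$ such that $\ddb g$ has at least $n-k$ positive eigenvalues
along $A$. Indeed, by induction choose such a function for
$A_{\sing}$, and add a large multiple of $h_A$.

Start with any volume form, with Ricci form $\rho_0$. Applying the
preceding observation to $Y_{\sing}$ and taking a large multiple, we
obtain $g$ such that $H_g=\rho_0+\ddb g$ has at least $n-d+1$ positive
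eigenvalues on a neighborhood $U$ of $Y_{\sing}$. In particular, its
restriction to $TY$ has a positive eigenvalue at the smooth points of
$Y\cap U$.

Let $\mu:\widetilde Y\to Y$ be a resolution which is an isomorphism
over the smooth locus. By Lamari's lemma, there is a Gauduchon form
$\beta$ on $\widetilde Y$ with $\int\mu^*\rho_0\wedge\beta^{d-1}>0$.
We can therefore find a smooth function $u_0$ such that
$\tr_\beta(\mu^*\rho_0+\ddb u_0)$ is a positive constant
\cite{Gauduchon}. Adding a small multiple of
$\mu^*\log h_{Y_{\sing}}$ gives a smooth function $u$ on
$Y\setminus Y_{\sing}$, tending to $-\infty$ at $Y_{\sing}$, such that
$H_u=\rho_0|_Y+\ddb u$ has a positive eigenvalue everywhere. If $Y$ is
smooth, take $v=u$ below.

Otherwise, subtract a large constant from $g$ so that
$\{u-g\le1\}\subset U$ and $0$ is a regular value of $u-g$. Let
$\kappa$ be a smooth convex function with $\kappa(x)=0$ for $x\le-1$,
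$\kappa(x)=x$ for $x\ge1$, and $\kappa''>0$ on $(-1,1)$. Put
$v=g+\eps\kappa((u-g)/\eps)$. On the smooth locus of $Y$,
$$
\rho_0+\ddb v=(1-\kappa')H_g+\kappa'H_u
+\eps^{-1}\kappa''\ii\partial(u-g)\wedge\bar\partial(u-g).
$$
On the compact transition region, the first two terms have a positive
eigenvalue when $\kappa'$ is close to $0$ or $1$. For the remaining
values of $\kappa'$, the last term produces one if $\eps$ is small.
Thus $\rho_0+\ddb v$ has a positive eigenvalue on $TY$ at every smooth
point.

Extend $v$ smoothly to $X$ so that it equals $g$ near $Y_{\sing}$. For
large $\Lambda$, the form $\rho_0+\ddb(v+\Lambda h_Y)$ has at least
$n-d+1$ positive eigenvalues along $Y$.
\end{proof}

Fix such a form $\rho$. A holomorphic germ
$F=(f_1,\dots,f_{d-1}):(X,x)\to\C^{d-1}$, with $x\in Y$, is
\emph{admissible} if $dF$ is surjective at $x$, the form $\rho$ is
positive on its kernel, and the fiber of $F|_Y$ through $x$ has
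dimension one at $x$. Two admissible germs $F,F'$ are \emph{adjacent}
if they differ in only one component and $x$ is an isolated point of
its fiber under $(F,F')|_Y$. By upper semicontinuity of the fiber
dimension, both properties persist at nearby points of $Y$.

\begin{lemma}\label{chains}
Admissible germs exist at every $x\in Y$. Any two of them, possibly
equal, are joined by a chain $F_0,\dots,F_m$, $m\ge1$, of admissible
germs in which consecutive members are adjacent.
\end{lemma}
\begin{proof}
Fix coordinates centered at $x$. Let $\mathcal A$ be the set of
linearly independent $(d-1)$-tuples of linear forms whose common kernel
is positive for $\rho(x)$. It is open and, by
Lemma~\ref{partial positivity}, nonempty. It is also connected. To see
this, decompose $T_xX$ orthogonally for $\rho(x)$ as $T_+\oplus T_-$,
with $\rho>0$ on $T_+$ and $\rho\le0$ on $T_-$. Scaling the second
component to zero deforms every positive subspace into $T_+$ through
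positive subspaces. Grassmannians and $\mathrm{GL}_{d-1}(\C)$ are
connected, so the assertion follows. Generic tuples cut $Y$ in dimension
one at $x$; hence admissible linear germs are dense in $\mathcal A$.

Let $N=N_1\times\dots\times N_{d-1}\subset\mathcal A$ be a product of
open sets, and let $F$ be admissible with $dF(x)\in N$. For
$(\ell_1,\dots,\ell_{d-1})\in N$, put
$$
F_i=(\ell_1,\dots,\ell_i,f_{i+1},\dots,f_{d-1}),\qquad F_0=F.
$$
Suppose that $F_{i-1}$ is admissible. A generic $\ell_i$ is nonconstant
on every branch of the fiber of $F_{i-1}|_Y$ at $x$. Then $x$ is
isolated in the fiber of $(F_{i-1},\ell_i)|_Y$. Omitting the equation
given by $f_i$ raises the dimension by at most one, so $F_i$ is
admissible and adjacent to $F_{i-1}$.

Thus the tuples for which $F_0,\dots,F_{d-1}$ is a chain are dense in
$N$. They form an open set, because an isolated zero of a holomorphic
map remains isolated under small perturbations that fix it.
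Consequently two admissible germs with differentials in $N$ can be
joined to a common linear germ. Such product sets cover the connected
set $\mathcal A$, and any two which meet contain a common admissible
linear germ. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{grid}]
\emph{Step 1: the sets $Z_s$.} Cover $Y$ by finitely many compact sets
$Y_a$ with compact neighborhoods $Y_a'$ in $Y$, such that there is a
holomorphic map $F^a$, defined near $Y_a'$ in $X$ and admissible at
every point of $Y_a'$.

For each pair $(a,b)$ and each $x\in Y_a'\cap Y_b$, choose a chain
$F^a=F_0,\dots,F_m=F^b$ at $x$. Take an open neighborhood $U$ of $x$ in
$X$ on which all these maps are defined, such that admissibility and
adjacency hold at every point of $Y\cap U$ and $Y\cap U\subset Y_b'$.
Choose compact neighborhoods
$$
Q_0\subset Q_1\subset\dots\subset Q_m\subset Y\cap U
$$
of $x$ in $Y$, each contained in the relative interior of the next.
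Retain finitely many of these chains, so that for each $(a,b)$ the
corresponding sets $Q_0$ cover $Y_a'\cap Y_b$.

For $\delta>0$ and $s\in\C$, consider the square grid
$$
\Gamma_s=s+\{z\in\C:\operatorname{Re}z\in\delta\Z
\text{ or }\operatorname{Im}z\in\delta\Z\}.
$$
Define compact sets $Z_s'\subset Z_s$ by
$$
Z_s'=\bigcup\,Q_k\cap F_k^{-1}(\Gamma_s^{d-1}),\qquad
Z_s=\bigcup\,Q_m\cap F_k^{-1}(\Gamma_s^{d-1}).
$$
Both unions run over the retained chains and over $0\le k\le m$. The
maps $F_0|_Y$ have generic rank $d-1$, so $F_0(Q_0)$ has nonempty
interior. For small $\delta$, the set $Z_s'$ is therefore nonempty for
every $s$.

\emph{Step 2: property \textup{(b)}.} We claim that, if $\delta$ is
small, every $y\in Z_s'$ lies on a one-dimensional analytic set $D$,
defined in an open subset of $X$, such that
\begin{equation}\label{curve through y}
\overline D\subset Z_s,\qquad
\partial D:=\overline D\setminus D\subset Z_s'.
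\end{equation}
Suppose that $y\in Q_k$ and $F_k(y)\in\Gamma_s^{d-1}$. We may assume
$k<m$. Indeed, if $k=m$, then $y\in Y_b'\cap Y_c$ for some $c$, so $y$
belongs to the set $Q_0$ of a chain starting with $F^b=F_m$.

Let $f$ be the new component of $F_{k+1}$. Choose an open square
$P\subset\C$ of side $2\delta$, containing $f(y)$, with
$\partial P\subset\Gamma_s$. The fibers of $(F_k,f)|_{Y\cap U}$ are
discrete. Hence each $y_0\in Q_k$ is the center of an open ball
$B\Subset U$ such that $Y\cap\overline B\subset Q_{k+1}$ and $(F_k,f)$
does not take the value $(F_k,f)(y_0)$ on $Y\cap\partial B$. If $y$ is
close to $y_0$ and $\delta$ is small, then
$$
D=\{z\in Y\cap B:F_k(z)=F_k(y),\ f(z)\in P\}
$$
is relatively compact in $B$. By compactness of $Q_k$, one choice of
$\delta$ works for all $y$, all $s$ and all retained chains. The set $D$
has pure dimension one and $\overline D\subset Z_s$. On $\partial D$,
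the function $f$ takes values in $\partial P\subset\Gamma_s$, and the
other components of $F_{k+1}$ have the same values as at $y$. This
proves \eqref{curve through y}. We fix such a $\delta$.

If $g$ were strictly plurisubharmonic near $Z_s$, we could choose $y$
maximizing $g$ on $Z_s'$. The maximum principle on $D$ would give
$$
g(y)<\max_{\partial D}g\le\max_{Z_s'}g,
$$
a contradiction.

\emph{Step 3: properties \textup{(c)} and \textup{(d)}.} Each component
$f$ of each $F_k$ is nonconstant on every local branch of $Y$, and is
therefore open. Hence $Z_0$ is nowhere dense in $Y$. The second
assertion in (c) follows from compactness of the sets $Q_m$.

Suppose that an irreducible curve $V$ is contained in $Z_s$. One of the
finitely many closed sets defining $Z_s$ contains a nonempty open subset
of $V$. The first component $f$ of the corresponding $F_k$ maps that
subset into the nowhere dense set $\Gamma_s$. Thus $f$ is constant on an
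irreducible component of $V\cap U$, with value in $\Gamma_s$. For fixed
$V$, only countably many constants arise in this way. Each restricts $s$
to a countable union of real lines, which proves (d).

\emph{Step 4: property \textup{(a)}.} For each retained chain, choose
$\zeta\in C_c^\infty(U)$ with $\zeta\ge0$ and $\zeta=1$ near $Q_m$. For
every component $f$ of every $F_k$, consider the finitely many lines of
$\Gamma_0$ meeting $f(\operatorname{supp}\zeta)$. The preimage of such a
line is the zero set of a pluriharmonic function $q$ of the form
$\operatorname{Re}f-c$ or $\operatorname{Im}f-c$. Let $v_\eps$ be the sum
of all the resulting functions
$$
\zeta\,\kappa_\eps(q),\qquad
\kappa_\eps(x)=\eps\sqrt{x^2+\eps^2}.
$$
The function $\kappa_\eps$ is convex and $\kappa_\eps''(0)=1$, while
$\kappa_\eps$ and $\kappa_\eps'$ are $O(\eps)$ on bounded intervals.
Therefore
$$
\ddb\bigl(\zeta\kappa_\eps(q)\bigr)
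\ge\zeta\kappa_\eps''(q)\ii\partial q\wedge\bar\partial q-C\eps\gamma.
$$
Writing $F_k=(f_1,\dots,f_{d-1})$, we obtain
$$
\ddb v_\eps\ge\frac14\sum_{i=1}^{d-1}\ii df_i\wedge d\bar f_i
-C\eps\gamma
\quad\text{on }Q_m\cap F_k^{-1}(\Gamma_0^{d-1}).
$$
Since $\rho>0$ on $\ker dF_k$, we may choose first $\Lambda$ large and
then $\eps$ small so that $\rho+\Lambda\ddb v_\eps>0$ along $Z_0$.
Replacing $\Omega$ by $e^{-\Lambda v_\eps}\Omega$ proves (a).
\end{proof}

\section{Removing poles of strictly positive currents}
\label{poles section}

Let $\eta$ be a smooth real $(1,1)$-form on $X$. By a \emph{strict
potential} for $\eta$ we mean a function $\psi$ with analytic
singularities such that $\eta+\ddb\psi\ge\delta\gamma$ for some
$\delta>0$. The next lemma is the extension argument of Collins--Tosatti
\cite{CT}; compare \cite{Dang2}. We give a proof for forms which are not
closed.

\begin{lemma}\label{remove poles}
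Assume that for every $\delta>0$ there is a smooth function $v$ with
$\eta+\ddb v\ge-\delta\gamma$. Let $\psi$ be a strict potential for
$\eta$ with pole set $A$, and let $V$ be an irreducible component of
$A$. Let $\pi_1:X_1\to X$ be an embedded resolution of $V$, with smooth
strict transform $V_1$. Suppose that $V$ is a point, or that
$\pi_1^*\eta|_{V_1}$ has a strict potential on $V_1$. Then $\eta$ has a
strict potential whose pole set is contained in $A$ and does not
contain $V$.
\end{lemma}
\begin{proof}
Suppose first that $\dim V>0$. Let $u$ be the strict potential on $V_1$,
with singularities of type $c\log|\mathfrak a|^2$, and let
$\mathfrak b\subset\mathcal O_{X_1}$ be the inverse image of the ideal
$\mathfrak a\subset\mathcal O_{V_1}$. Let $A'$ be the union of the
components of $\pi_1^{-1}(A)$ other than $V_1$. Principalize
$\mathfrak b$ and the ideal of $A'$, and then resolve the strict
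transform of $V_1$. This gives a composition of blowups
$\pi_2:\widetilde X\to X_1$, which is an isomorphism over a general point
of $V_1$, with smooth strict transform $\widetilde V$. Put
$\pi=\pi_1\circ\pi_2$.

Let $D_1$ be $c$ times the divisor defined by the pullback of
$\mathfrak b$. On $\widetilde V$, the function
$u\circ\pi_2-\log|s_{D_1}|^2$ is bounded, and
$$
\pi^*\eta-\Theta_{D_1}
+\ddb\bigl(u\circ\pi_2-\log|s_{D_1}|^2\bigr)\ge\pi_2^*\gamma_1
$$
for some Hermitian form $\gamma_1$ on $X_1$. Add to $D_1$ an effective
exceptional divisor $G$ with $\pi_2^*\gamma_1-\Theta_G>0$, and then a
small multiple of the reduced divisor formed by $\pi_2^{-1}(A')$ and the
exceptional locus of $\pi_2$. We obtain an effective real divisor $D$
with
$$
\widetilde V\not\subset\operatorname{supp}D,\qquad
\pi^{-1}(A)\subset\widetilde V\cup\operatorname{supp}D,
$$
such that $(\pi^*\eta-\Theta_D)|_{\widetilde V}$ has a bounded potential
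making it strictly positive. Regularize this potential, extend it
smoothly to $\widetilde X$, and add a large multiple of
$h_{\widetilde V}$. This gives a smooth function $g$ and a neighborhood
$U$ of $\widetilde V$ such that
$$
\pi^*\eta-\Theta_D+\ddb g>0\quad\text{near }\overline U.
$$
If $V$ is a point, the same conclusion holds with $\pi$ the identity,
$D=0$, and $U$ a small ball whose closure meets $A$ only in $V$.

Near $\partial U$, the poles of $\psi\circ\pi$ lie in
$\operatorname{supp}D$. By the Nullstellensatz and compactness, there
is $m>0$ such that
$$
\psi\circ\pi\ge m\log|s_D|^2-C\quad\text{near }\partial U.
$$
Fix $0<\eps<\min(1,1/m)$. By the hypothesis on $\eta$, we may choose a
smooth $v$ such that $\psi_\eps=\eps\psi+(1-\eps)v$ is a strict
potential. For large $M$,
$$
\psi_\eps\circ\pi\ge g+\log|s_D|^2-M\quad\text{near }\partial U.
$$
Take the maximum of these two functions on $U$, and use
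$\psi_\eps\circ\pi$ outside $U$. The result descends to a
quasi-plurisubharmonic function $\Psi$ on $X$ with
$\eta+\ddb\Psi\ge\delta\gamma$ for some $\delta>0$. It is locally
bounded on $X\setminus A$ and near a general point of $V$. Demailly's
regularization completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{main}: analyticity of the singular set}
\label{proof section}

\begin{proof}[Proof that \textup{(ii)} implies \textup{(i)}]
Suppose that $T<\infty$, and put $\eta=\hat\omega_T=\omega_0-T\rho$.
Since
$$
\eta+\ddb\phi(t)=\omega(t)-(T-t)\rho,
$$
the first hypothesis of Lemma~\ref{remove poles} holds. The
pseudo-effectivity of $K_X$ and Demailly's regularization give a strict
potential for $\eta$. Choose one, $\psi$, whose pole set $A$ is minimal
for inclusion.

Let $V$ be an irreducible component of $A$. It is not a point, by
Lemma~\ref{remove poles}. Suppose that $\dim V\ge2$, and use the
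notation of that lemma. By (ii), there is $u_0$ on $V_1$ with
$-\pi_1^*\rho+\ddb u_0\ge0$. Choose an effective exceptional divisor $G$
with $\pi_1^*\omega_0-\Theta_G>0$. It does not contain $V_1$, and
$$
\pi_1^*\eta+\ddb\bigl(Tu_0+\log|s_G|^2\bigr)
\ge\pi_1^*\omega_0-\Theta_G\quad\text{on }V_1.
$$
After regularization, Lemma~\ref{remove poles} contradicts the
minimality of $A$. Hence $V$ is a curve. If $\int_V\eta>0$, then
$\pi_1^*\eta$ has a smooth strict potential on the Riemann surface $V_1$,
and we reach the same contradiction. Since
$\int_V\eta=\lim_{t\to T}\int_V\omega(t)\ge0$, we conclude that
$\int_V\eta=0$. By Corollary~\ref{criterion}, $A\subset\Sigma$.

Choose $T'>T$ so close to $T$ that $\hat\omega_{T'}+\ddb\psi>0$ on
$X\setminus A$. By \eqref{evolution},
$$
H=(T'-t)\dot\phi+\phi+nt-\psi
\qquad\text{satisfies}\qquad
\Box H=\tr_\omega(\hat\omega_{T'}+\ddb\psi)>0
$$
there. Also, $H\to+\infty$ along $A$. The minimum principle gives
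$H\ge-C$. Since $\phi\le C$, the function $\dot\phi$ is bounded below on
compact subsets of $X\setminus A$, uniformly in $t$. Hence $\Sigma=A$ by
Corollary~\ref{criterion}. Every curve whose area tends to zero lies in
$\Sigma$, so this also proves the last assertion of the theorem.
\end{proof}

\begin{proof}[Proof that \textup{(i)} implies \textup{(ii)}]
Suppose that (ii) fails. Among the irreducible analytic subsets of
dimension at least two on which $K_X$ is not pseudo-effective, choose
$Y$ of minimal dimension. Take $Z_s$ and $\rho$ from
Proposition~\ref{grid}. There is an open neighborhood $W$ of $Z_0$ in
$X$ such that $\rho>0$ on $W$ and $Y\not\subset W$.

Choose a smooth function $\chi\ge0$ whose zero set $N$ is a compact
neighborhood of $Z_0$ contained in $W$, and put $\theta=\chi\gamma$.
Then \eqref{degenerate data} holds for small $\tau_0$. Consider the flow
starting at $\theta+\tau\rho$. At points of $N$,
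\begin{equation}\label{potential on N}
\ddb\phi(t)=\omega(t)-(\tau-t)\rho.
\end{equation}
If $T>\tau$, then $\phi(\tau)$ is strictly plurisubharmonic near $Z_0$,
contrary to Proposition~\ref{grid}(b). Thus $T=\tau$. Applying
Proposition~\ref{local regularity} to $X\setminus W$, we fix $\tau$ so
small that $\Sigma\subset W$.

Assume that $\Sigma$ is analytic. Then $A=\Sigma\cap Y$ is a proper
analytic subset of $Y$. Since $\rho>0$ on $W$, the bundle $K_X$ is not
pseudo-effective on any positive-dimensional component of $A$. The
minimality of $Y$ therefore gives $\dim A\le1$.

By Proposition~\ref{grid}(c),(d), there is $s$ such that $Z_s\subset N$
and no one-dimensional component of $A$ is contained in $Z_s$. Remove
from each such component a point outside $Z_s$. What remains of $A$ is
Stein, and has a Stein neighborhood by Siu's theorem \cite{Siu}. Hence
there are a smooth function $g$ on $X$, a constant $c>0$ and an open set
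$U\supset\Sigma\cap Z_s$ such that $\ddb g\ge c\gamma$ on $U$.

The compact set $Z_s\setminus U$ consists of regular points, so
$\omega(t)$ has a positive lower bound there, independent of $t$. For
large $\Lambda$, it follows that
$$
\ddb g+\Lambda\omega(t)\ge c\gamma\quad\text{on }Z_s\times[0,\tau).
$$
By \eqref{potential on N},
$$
\ddb\bigl(g+\Lambda\phi(t)\bigr)\ge c\gamma-\Lambda(\tau-t)\rho>0
\quad\text{on }Z_s
$$
when $t$ is close to $\tau$. This contradicts
Proposition~\ref{grid}(b). Therefore $\Sigma$ is not analytic, and (i)
fails.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{projective}]
Part (a) and the assertion about surfaces follow from
Theorem~\ref{main} with $Y=X$.

For (b), Mori's theorem \cite{Mori} gives a morphism $f:\PP^1\to X$,
birational onto its image, with $\deg f^*K_X<0$. An irreducible
component of $\operatorname{Hom}(\PP^1,X)$ through $f$ has dimension at
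least $n-\deg f^*K_X\ge4$ \cite[Chapter~II, Section~1]{Kollar}. Let $Y$
be the closure of the union of the images of its members. If $Y$ were a
curve, all these maps would be reparametrizations of $f$, and the
component would have dimension three. Hence $\dim Y\ge2$. The general
members lift to a desingularization of $Y$ and form a covering family of
curves on which $K_X$ has negative degree. Thus $K_X$ is not
pseudo-effective on $Y$, and Theorem~\ref{main} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Chu} J. Chu, \emph{$C^{2,\alpha}$ regularities and estimates for
nonlinear elliptic and parabolic equations in geometry}, Calc. Var.
Partial Differential Equations \textbf{55} (2016).

\bibitem{CT} T. Collins and V. Tosatti, \emph{K\"ahler currents and null
loci}, Invent. Math. \textbf{202} (2015), 1167--1198.

\bibitem{Dang1} Q.-T. Dang, \emph{Singularities of the Chern--Ricci
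flow}, preprint, 2023.

\bibitem{Dang2} Q.-T. Dang, \emph{Hermitian null loci}, preprint, 2024.

\bibitem{Dem90} J.-P. Demailly, \emph{Cohomology of $q$-convex spaces in
top degrees}, Math. Z. \textbf{204} (1990), 283--295.

\bibitem{Dem92} J.-P. Demailly, \emph{Regularization of closed positive
currents and intersection theory}, J. Algebraic Geom. \textbf{1} (1992),
361--409.

\bibitem{DP} J.-P. Demailly and M. P\u aun, \emph{Numerical
characterization of the K\"ahler cone of a compact K\"ahler manifold},
Ann. of Math. \textbf{159} (2004), 1247--1274.

\bibitem{FIK} M. Feldman, T. Ilmanen and D. Knopf, \emph{Rotationally
symmetric shrinking and expanding gradient K\"ahler--Ricci solitons},
J. Differential Geom. \textbf{65} (2003), 169--209.

\bibitem{Gauduchon} P. Gauduchon, \emph{Le th\'eor\`eme de
l'excentricit\'e nulle}, C. R. Acad. Sci. Paris \textbf{285} (1977),
387--390.

\bibitem{Gill} M. Gill, \emph{Convergence of the parabolic complex
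Monge--Amp\`ere equation on compact Hermitian manifolds}, Comm. Anal.
Geom. \textbf{19} (2011), 277--303.

\bibitem{GS} M. Gill and D. Smith, \emph{The behavior of the Chern scalar
curvature under the Chern--Ricci flow}, Proc. Amer. Math. Soc.
\textbf{143} (2015), 4875--4883.

\bibitem{Kollar} J. Koll\'ar, \emph{Rational Curves on Algebraic
Varieties}, Springer, 1996.

\bibitem{Lamari} A. Lamari, \emph{Courants k\"ahl\'eriens et surfaces
compactes}, Ann. Inst. Fourier \textbf{49} (1999), 263--285.

\bibitem{Mori} S. Mori, \emph{Threefolds whose canonical bundles are not
numerically effective}, Ann. of Math. \textbf{116} (1982), 133--176.

\bibitem{PS} D. H. Phong and J. Sturm, \emph{The Dirichlet problem for
degenerate complex Monge--Amp\`ere equations}, Comm. Anal. Geom.
\textbf{18} (2010), 145--170.

\bibitem{Savin} O. Savin, \emph{Small perturbation solutions for elliptic
equations}, Comm. Partial Differential Equations \textbf{32} (2007),
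557--578.

\bibitem{Siu} Y.-T. Siu, \emph{Every Stein subvariety admits a Stein
neighborhood}, Invent. Math. \textbf{38} (1976), 89--100.

\bibitem{Slod} Z. S\l odkowski, \emph{Local maximum property and
$q$-plurisubharmonic functions in uniform algebras}, J. Math. Anal. Appl.
\textbf{115} (1986), 105--130.

\bibitem{TW15} V. Tosatti and B. Weinkove, \emph{On the evolution of a
Hermitian metric by its Chern--Ricci form}, J. Differential Geom.
\textbf{99} (2015), 125--163.

\bibitem{TW22} V. Tosatti and B. Weinkove, \emph{The Chern--Ricci flow},
Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl. \textbf{33} (2022),
73--107.

\bibitem{Wang} Y. Wang, \emph{Small perturbation solutions for parabolic
equations}, Indiana Univ. Math. J. \textbf{62} (2013), 671--697.

\bibitem{Wlo} J. W\l odarczyk, \emph{Resolution of singularities of
analytic spaces}, Proceedings of G\"okova Geometry-Topology Conference
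2008, 31--63.

\bibitem{Yang} X. Yang, \emph{A partial converse to the Andreotti--Grauert
theorem}, Compos. Math. \textbf{155} (2019), 89--99.

\bibitem{Zhang} Z. Zhang, \emph{Scalar curvature behavior for finite-time
singularity of K\"ahler--Ricci flow}, Michigan Math. J. \textbf{59}
(2010), 419--433.

\end{thebibliography}

\end{document}
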